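\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\let\le\leqslant
\let\ge\geqslant
\let\phi\varphi
\newcommand{\RCA}{\mathrm{RCA}}
\newcommand{\WKL}{\mathrm{WKL}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\ind}{\mathrm{I}}
\newcommand{\bd}{\mathrm{B}}
\newcommand{\tuple}[1]{\langle#1\rangle}

\title{Ramsey's theorem for pairs and proof size,\\ without forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ko\l odziejczyk, Wong and Yokoyama showed that proofs of $\forall\Sigma^0_2$
sentences in $\WKL_0+\RT^2_2$ can be turned into proofs in $\RCA_0$ in
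polynomial time. We give a short proof of their theorem, including the finite
combinatorics on which it rests. The required Ramsey bound is obtained by an
Erd\H os--Szekeres induction. The forcing interpretation is replaced by an
induction along one branch of a cut-free proof. Only textbook results are
assumed.

\medskip\noindent
{\bf MSC classes} Primary: 03F20, 03B30, 03F35 Secondary: 05D10, 03F05
\end{abstract}

Patey and Yokoyama~\cite{PY} proved that Ramsey's theorem for pairs and two
colours, $\RT^2_2$, adds no $\forall\Sigma^0_2$ consequences to $\RCA_0$, even
in the presence of Weak K\"onig's Lemma. They asked whether it can nevertheless
make the proofs of such consequences much shorter. Ko\l odziejczyk, Wong and
Yokoyama~\cite[Theorem~2.1]{KWY} showed that it cannot: a polynomial-time
algorithm converts each proof of a $\forall\Sigma^0_2$ sentence in
$\WKL_0+\RT^2_2$ into a proof in $\RCA_0$.

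Their argument has three parts. The first is a theorem of Ko\l odziejczyk and
Yokoyama~\cite{KY}, by which every $2$-colouring of the pairs from an
$\omega^{300n}$-large set has an $\omega^n$-large homogeneous set. It is proved
by treating the Erd\H os--Moser principle and transitive colourings separately,
using iterated groupings and a theorem of Ketonen and Solovay~\cite{KS}. The
second part is a theory of forcing interpretations, following
Avigad~\cite{Avigad}, which is applied to a generic cut. The forcing needs a
proper cut to start from, and the third part supplies one by cases on
$\ind\Sigma^0_2$. One of the cases uses a reflection theorem of Beklemishev and
the low arithmetized completeness theorem.

Later work has kept this outline. Le Hou\'erou and Patey lowered the exponent
$300n$ to $2n+3$, again by splitting $\RT^2_2$ in two~\cite{LP-partition}. They
also used forcing interpretations and Milliken's tree theorem to get a
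polynomial simulation for $\forall\Sigma^0_3$ sentences over
$\RCA_0+\bd\Sigma^0_2$~\cite{LP-polytime}. In another direction,
Patey~\cite{Patey} reports a proof by Hwang that $\RT^2_2$ is
$\Pi^1_1$-conservative over $\RCA_0+\bd\Sigma^0_2$. We have not seen that proof;
the statement by itself gives no polynomial bound on proof size.

Here we prove the full simulation theorem of~\cite{KWY} with the first part
reduced to four short arguments and the other two replaced by a single
proposition. The plan is as follows. Suppose that a false $\forall\Sigma^0_2$
sentence has a cut-free proof of height~$h$ from $\WKL_0+\RT^2_2$. Starting from
a suitable $\omega^{13^h}$-large set, we follow one branch of the proof, shrinking
the set at each inference, and reach a contradiction. This reasoning takes place
in $\RCA_0$. If the original proof has size~$n$, then cut elimination bounds~$h$
by a tower of twos of height polynomial in~$n$. For such~$h$, the existence of
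the large set has a short proof in $\RCA_0$, by Solovay's method of shortening
cuts. The cut-free proof is enormous, but the algorithm only has to write down a
proof that it exists.

Several ingredients are borrowed. Groupings come from~\cite{PY}, and
Lemmas~\ref{lem:pigeon} and~\ref{lem:group} are variants of lemmas
in~\cite[Section~2]{KY}. What shortens the combinatorics is the use of two roots
of opposite colours in Lemma~\ref{lem:root}, followed by the off-diagonal
induction of Erd\H os and Szekeres~\cite{ES}. A related use of groupings, with
a tower-type bound for another notion of largeness, is
in~\cite[Section~5]{LPY}. Proposition~\ref{prop:sound} is a finite form of the
indicator argument of Kirby and Paris~\cite{KP}. It is phrased in terms of
Kripke's notion of fulfilment (see~\cite{Putnam}), and it chooses witnesses for
the axioms in essentially the same way as~\cite{KWY}. The combination of cut
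elimination with shortening of cuts is familiar from work on consistency
statements~\cite{Pudlak-cuts,Pudlak-lengths}, and serves to prove a speedup
in~\cite[Section~3]{KWY}.

Section~\ref{sec:tools} collects the general tools, none of which concerns
Ramsey's theorem. The combinatorial bound is proved in Section~\ref{sec:bound},
and the simulation in Section~\ref{sec:sim}.

\begin{center}
*
\end{center}

We follow~\cite{Simpson} for second-order arithmetic and~\cite{HP} for
arithmetization. In particular, equality of sets is a defined notion, and
$\tuple{i,j}$ is the term $(i+j)\cdot(i+j)+i$. Bounded formulas may have free set
variables. A sentence is $\forall\Sigma^0_2$ if it is the universal closure, in
both sorts, of a $\Sigma^0_2$ formula. As in~\cite{KWY}, proofs are written in a
usual Hilbert-style system, and $|\pi|$ is the number of symbols in~$\pi$.
A \emph{refutation} is a proof of a contradiction. Numerals are binary. We put
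$2_0=1$ and $2_{m+1}=2^{2_m}$.

For nonempty finite sets, $X<Y$ means $\max X<\min Y$, and $x<Y$ means
$\{x\}<Y$. Sets $X_1<\dots<X_r$ are called \emph{successive}.

\begin{defn}
A theory $T$ \emph{polynomially simulates} $T'$ with respect to a class of
sentences if some polynomial-time algorithm maps every $T'$-proof of a sentence
in the class to a $T$-proof of the same sentence.
\end{defn}

\section{Tableaux and definable cuts}\label{sec:tools}

\subsection{Arithmetization}

Add a set constant $A$ to the language of second-order arithmetic. It is
convenient to present cut-free refutations as tableaux. Inside a tableau,
formulas are written in negation normal form, so bounded quantifiers read
$\forall k\,(\neg\,k<t\vee\psi)$ and $\exists k\,(k<t\wedge\psi)$, with $k$ not
in~$t$. Substitution never captures variables.

\begin{defn}
A \emph{closed tableau} for a finite set $\Sigma$ of sentences is a finite tree
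of finite sets of formulas with root~$\Sigma$. Each leaf contains an atomic
formula and its negation. Each other node $\Gamma$ has a \emph{principal formula}
$\phi\in\Gamma$, and one of the following holds.
\begin{itemize}
\item $\phi$ is $\phi_0\vee\phi_1$, and the children are $\Gamma\cup\{\phi_0\}$
  and $\Gamma\cup\{\phi_1\}$.
\item $\phi$ is $\phi_0\wedge\phi_1$, and the child is
  $\Gamma\cup\{\phi_0,\phi_1\}$.
\item $\phi$ is $\forall v\,\psi(v)$, and the child is $\Gamma\cup\{\psi(t)\}$
  for a term $t$ of the sort of~$v$.
\item $\phi$ is $\exists v\,\psi(v)$, and the child is $\Gamma\cup\{\psi(w)\}$
  for a \emph{new variable}~$w$, that is, a variable of the sort of~$v$ that is
  not free in~$\Gamma$.
\end{itemize}
The root has depth $0$, and the \emph{height} is the greatest depth of a node.
\end{defn}

This is just a cut-free proof of the sequent $\Sigma\Rightarrow\emptyset$, read
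from the end. We use three standard facts. The first is the cut elimination
theorem with its usual bound, whose proof formalizes in primitive recursive
arithmetic; see \cite[Section~2.4]{Buss-intro} and \cite[Section~V.5]{HP}.

\begin{fact}\label{fact:cut}
There is a polynomial $q$ for which $\RCA_0$ proves the following. If a finite
set of sentences contains the equality axioms and has a refutation~$\rho$, then
it has a closed tableau of height at most $2_{q(|\rho|)}$.
\end{fact}

The second is the truth definition for bounded formulas
\cite[Section~I.1(d)]{HP}, relativized to a set. An \emph{assignment} gives
numbers as values to number variables and finite sets to set variables. All but
finitely many values are $0$ or~$\emptyset$, so an assignment is coded by a
number.

\begin{fact}\label{fact:sat}
There is a relation $\Sat_A(\psi,e)$, primitive recursive in~$A$, expressing that
the bounded formula~$\psi$ is true under the assignment~$e$. The theory $\RCA_0$
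proves Tarski's conditions and the substitution lemma for it. Given a bounded
formula $\theta(y,z)$, one can find in polynomial time an $\RCA_0$-proof of
\[
\forall y\,\forall z\,\bigl(\theta(y,z)\leftrightarrow
   \Sat_A(\ulcorner\theta\urcorner,[y,z])\bigr),
\]
where $[y,z]$ assigns $y$ and $z$ to the two free variables of~$\theta$.
\end{fact}

That proof uses one Tarski condition for each subterm and subformula
of~$\theta$; cf.~\cite[Section~3]{Pudlak-lengths}. The third fact says that a
computation can be verified step by step; see~\cite[Chapter~7]{Buss-BA}.

\begin{fact}\label{fact:poly}
Let $R$ be a polynomial-time relation, arithmetized in the natural way. Given
numbers satisfying~$R$, one can find in polynomial time an $\RCA_0$-proof that
their numerals satisfy~$R$.
\end{fact}

\subsection{Shortening}

Call a formula $I(x)$ \emph{inductive} if $I(0)$ and
$\forall x\,(I(x)\to I(x+1))$. The next lemma is well known
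(cf.~\cite[Section~3]{Pudlak-lengths}). It combines Solovay's shortening of cuts
with an abbreviation device from~\cite[Chapter~7]{FR}. We give the proof so that
the running time is visible.

\begin{lem}\label{lem:short}
Suppose that $\RCA_0$ proves $J(x)$ to be inductive. Then an $\RCA_0$-proof of
$J(2_m)$ can be found in time polynomial in~$m$.
\end{lem}

\begin{proof}
For a formula $I$, let $I'(x)$ be $\forall y\,(I(y)\to I(y+2^x))$. If $I$ is
inductive, then $I'(0)$ holds, and two applications of $I'(x)$ give $I'(x+1)$.
So $I'$ is inductive. Taking $y=0$ shows that $I'(x)$ implies $I(2^x)$. Put
$I_0=J$ and $I_{j+1}=I_j'$. We prove in turn that $I_0,\dots,I_m$ are inductive,
and then derive
\[
I_m(2_0),\quad I_{m-1}(2_1),\quad\dots,\quad I_0(2_m).
\]
Each of these $O(m)$ steps is an instance of a fixed derivation.

As written, the formulas double in length at each step. To avoid this, replace
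$I_j(x)$ by $D_j(x,1)$, where $D_j$ defines the graph of the characteristic
function of~$I_j$. Let $D_0(x,e)$ be
$(e=1\wedge J(x))\vee(e=0\wedge\neg J(x))$, and let $D_{j+1}(x,e)$ be
\[
\exists y_0\,\forall y_1\,\exists a_0,b_0,a_1,b_1\,
\bigl[\Phi\wedge\bigl((e=0\wedge a_0>b_0)\vee(e=1\wedge a_1\le b_1)\bigr)\bigr].
\]
Here $\Phi$ says that every $(u,v)$ equal to one of the four pairs $(y_i,a_i)$,
$(y_i+2^x,b_i)$ with $i<2$ satisfies $D_j(u,v)$. A fixed derivation shows that if
$D_j$ is the graph of a total $\{0,1\}$-valued function, then so is $D_{j+1}$, and
\[
D_{j+1}(x,1)\leftrightarrow\forall y\,\bigl(D_j(y,1)\to D_j(y+2^x,1)\bigr).
\]
Since $D_j$ occurs only once in $D_{j+1}$, all formulas now have $O(m)$ symbols.
\end{proof}

\section{Ramsey for pairs: a linear bound}\label{sec:bound}

We use the inductive form of the $\omega^n$-largeness of Ketonen and
Solovay~\cite{KS}.

\begin{defn}
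Let $X$ be a nonempty finite set with $\min X\ge2$. Every such $X$ is
\emph{$\omega^0$-large}. It is \emph{$\omega^{n+1}$-large} if
$X\setminus\{\min X\}$ has $\min X$ successive $\omega^n$-large subsets. It is
\emph{sparse} if $y\ge64^x$ for all $x<y$ in~$X$.
\end{defn}

Among such sets, largeness passes to supersets and sparseness to subsets. If $X$
is $\omega^{n+1}$-large, then both $X\setminus\{\min X\}$ and $X$ are
$\omega^n$-large.

Everything in this section is proved in $\RCA_0$. Indeed, largeness is primitive
recursive, and in each induction below we may fix $X$ and quantify only over its
subsets and their colourings.

\begin{thm}\label{thm:bound}
Let $X$ be sparse and $\omega^{6(a_0+a_1)}$-large, and let
$f\colon[X]^2\to2$. Then for some $c<2$ there is an $\omega^{a_c}$-large
$H\subseteq X$ all of whose pairs have colour~$c$. In particular, if $X$ is sparse
and $\omega^{12n}$-large, then $f$ has an $\omega^n$-large homogeneous set.
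\end{thm}

We start with colourings of points.

\begin{lem}\label{lem:pigeon}
Let $X$ be sparse, $p\in X$ and $k=4^p$. Let $p<X_0<\dots<X_k$, where the $X_i$
are $\omega^n$-large subsets of~$X$. Then every $k$-colouring of $\bigcup_iX_i$
is constant on an $\omega^n$-large set.
\end{lem}

\begin{proof}
We use induction on $n$. For $n=0$, take a singleton. Suppose that the $X_i$ are
$\omega^{n+1}$-large, and let $p_i\ge p$ be the predecessor of $\min X_i$ in~$X$.
Then
\[
\min X_i\ge64^{p_i}\ge32^p\,p_i\ge k(k+1)p_i .
\]
So $X_i$ contains $kp_i$ successive batches, each made of $k+1$ successive
$\omega^n$-large sets. By the induction hypothesis, each batch yields a
monochromatic $\omega^n$-large set. At least $p_i$ of these sets have the same
colour, say~$c_i$.

Take $i<j\le k$ with $c_i=c_j$, and a point $x\in X_i$ of that colour. Then
$x\le p_j$. Hence $x$ and the sets of colour $c_j$ found in $X_j$ form a
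monochromatic $\omega^{n+1}$-large set.
\end{proof}

A \emph{grouping} for $f\colon[X]^2\to2$ is a sequence $Y_1<\dots<Y_r$ of subsets
of~$X$, its \emph{blocks}, such that $f$ is constant on $Y_i\times Y_j$ whenever
$i<j$. It \emph{has colour}~$c$ if all these constants equal~$c$. We regard $f$
as symmetric in its arguments.

\begin{lem}\label{lem:group}
If $X$ is sparse and $\omega^{n+2}$-large, then every $f\colon[X]^2\to2$ has a
grouping with $\min X$ blocks, all $\omega^n$-large.
\end{lem}

\begin{proof}
Let $r=\min X$, and take $\omega^{n+1}$-large subsets $X_i$ of $X$ with
$r<X_1<\dots<X_r$. We choose $Y_i\subseteq X_i$ for $i=r,\dots,1$, in this order.
At stage~$i$, let $p\ge r$ be the predecessor of $\min X_i$ in~$X$, and put
\[
W_i=\{w\in X:w\le p\}\cup\{\min Y_j:i<j\le r\}.
\]
Colour each $y\in X_i$ by the sequence $(f(w,y))_{w\in W_i}$. As $W_i$ has at
most $2p$ elements, there are at most $4^p$ colours. As $\min X_i>4^p$,
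Lemma~\ref{lem:pigeon} gives a monochromatic $\omega^n$-large
$Y_i\subseteq X_i$.

Now let $i<j$, $x\in Y_i$ and $y\in Y_j$. Since $x\in W_j$ and
$\min Y_j\in W_i$,
\[
f(x,y)=f(x,\min Y_j)=f(\min Y_i,\min Y_j).\qedhere
\]
\end{proof}

The finite Ramsey theorem thins a grouping to one that has a colour. To gain a
level of largeness, we also need a root: a point $x$ joined in that same colour
to $x$ of the blocks. We cannot predict the colour, so we prepare a root for
each.

\begin{lem}\label{lem:root}
If $X$ is sparse and $\omega^{n+6}$-large, then every $f\colon[X]^2\to2$ has a
grouping $\{x\}<Y_1<\dots<Y_x$ of some colour in which all $Y_i$ are
$\omega^n$-large.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:group} to $X$. Let $x$ be a point of the first block and let
$Y$ be the second block. Then $Y$ is $\omega^{n+4}$-large, and $f$ has a constant
value $c$ on $\{x\}\times Y$.

Apply Lemma~\ref{lem:group} to $Y$, obtaining more than $x$ blocks, all
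$\omega^{n+2}$-large. If this grouping has colour~$c$, we are done, with
root~$x$. Otherwise there are a point $x'$ of one block and a later block~$Y'$
such that $f$ has value $1-c$ on $\{x'\}\times Y'$.

Apply Lemma~\ref{lem:group} to $Y'$, obtaining $\min Y'\ge4^{x'}$ blocks, all
$\omega^n$-large. Every $2$-colouring of the pairs from a set of size $4^{x'}$
has a homogeneous set of size~$x'$~\cite{ES}, so some $x'$ of the blocks form a
grouping that has a colour. If that colour is $1-c$, use the root~$x'$. If it
is~$c$, use the root $x<x'$ and keep $x$ of the blocks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
We use induction on $a_0+a_1$. If some $a_c$ is $0$, take a singleton. Otherwise,
Lemma~\ref{lem:root} gives a grouping $\{x\}<Y_1<\dots<Y_x$ of some colour~$c$
in which each $Y_i$ is $\omega^{6(a_0+a_1-1)}$-large. Apply the induction
hypothesis to each~$Y_i$, with $a_c$ lowered by one. If some $Y_i$ has an
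$\omega^{a_{1-c}}$-large homogeneous subset of colour $1-c$, we are done. If not,
each $Y_i$ has an $\omega^{a_c-1}$-large homogeneous subset $H_i$ of colour~$c$.
Then $\{x\}\cup H_1\cup\dots\cup H_x$ is $\omega^{a_c}$-large and homogeneous of
colour~$c$.
\end{proof}

\section{Ramsey for pairs: the simulation}\label{sec:sim}

\begin{thm}[Ko\l odziejczyk, Wong and Yokoyama]\label{thm:main}
With respect to $\forall\Sigma^0_2$ sentences, $\WKL_0+\RT^2_2$ is polynomially
simulated by $\RCA_0$.
\end{thm}

The supply of large sets is measured by the usual formula
\[
J(n)\ :\equiv\ \text{every infinite set has an $\omega^n$-large finite subset}.
\]

\begin{lem}\label{lem:J}
$\RCA_0$ proves that $J$ is inductive and closed downwards.
\end{lem}

\begin{proof}
Downward closure and $J(0)$ are clear. Assume $J(n)$, let $S$ be infinite, and
take $x\ge2$ in~$S$. By $\Sigma^0_1$ induction on~$i$, applying $J(n)$ to tails
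of~$S$, there are $i$ successive $\omega^n$-large subsets of~$S$ above~$x$. The
case $i=x$ gives an $\omega^{n+1}$-large subset.
\end{proof}

Next we put the axioms into a uniform shape.

\begin{defn}
The theory $T$ consists of the universal closures of the formulas below. In the
schemes, $\psi$ and $\chi$ are bounded and may have parameters of both sorts,
distinct from the variables displayed.
\begin{enumerate}[label=(A\arabic*),start=0]
\item The finitely many equality axioms and basic axioms of arithmetic, written
  as bounded formulas, and bounded induction:
  \[\psi(0)\wedge\forall k{<}a\,(\psi(k)\to\psi(k+1))\to\psi(a).\]
\item $\exists W\,\forall y\,\exists z\,\forall k,\ell{<}y\,
  \bigl(\psi(k,\ell)\wedge\forall j{<}\ell\,\neg\psi(k,j)
     \to(k\in W\leftrightarrow\chi(k,\ell))\bigr)$.
\item $\exists b\,\forall y\,\exists z\,\forall k{<}a\,
  \bigl(\psi(k,y)\to\exists\ell{<}b\,\psi(k,\ell)\bigr)$.
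\item $\exists H\,\forall y\,\exists z\,
  \bigl(y<z\wedge z\in H\wedge\mathrm{Hom}(F,H,y)\bigr)$.
\end{enumerate}
The bounded formula $\mathrm{Hom}(F,H,y)$ says that $F$ contains either all or
none of the numbers $\tuple{i,j}$ with $i<j<y$ and $i,j\in H$. The quantifier
$\exists z$ in (A1) and (A2) is vacuous. It lets us treat (A1)--(A3) alike.
\end{defn}

\begin{lem}\label{lem:T}
Given an axiom of $\WKL_0+\RT^2_2$, one can find a $T$-proof of it in polynomial
time.
\end{lem}

\begin{proof}
We may take $\Sigma^0_1$ formulas to have one unbounded quantifier, since a block
$\exists\bar\ell$ can be rewritten as $\exists\ell\,\exists\bar\ell{<}\ell$.

Suppose that no $k$ satisfies both $\exists\ell\,\psi_0(k,\ell)$ and
$\exists\ell\,\psi_1(k,\ell)$, where $\psi_0,\psi_1$ are bounded. Apply (A1) with
$\psi_0\vee\psi_1$ as~$\psi$ and $\psi_0$ as~$\chi$. Least witnesses exist by
bounded induction, so $W$ contains every $k$ of the first kind and none of the
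second. This proves $\Sigma^0_1$ separation, of which $\Delta^0_1$ comprehension
is a special case. By (A2), for every $a$ there is $b$ such that
$\exists\ell\,\psi(k,\ell)$ is equivalent to $\exists\ell{<}b\,\psi(k,\ell)$ for
all $k<a$. So $\Sigma^0_1$ induction follows from bounded induction. In each case
the proof is obtained by substituting the given formulas into a fixed derivation.

Finitely many axioms remain, and for these provability is enough. Weak K\"onig's
Lemma follows from $\Sigma^0_1$ separation over $\RCA_0$
\cite[Lemma~IV.4.4]{Simpson}, and (A3) is a restatement of $\RT^2_2$.
\end{proof}

The following proposition takes the place of the forcing argument. Formulas in it
are coded objects, and truth means $\Sat_A$.

\begin{prop}[$\RCA_0$]\label{prop:sound}
Let $A$ be a set, and let $\sigma$ be a sentence
$\forall y\,\exists z\,\theta(y,z)$, where $\theta$ is bounded and may contain the
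constant~$A$. Suppose that for every $y$ there is $z$ for which $\theta(y,z)$ is
true. If $J(13^h)$ holds, then no finite subset of $T\cup\{\sigma\}$ has a closed
tableau of height at most~$h$.
\end{prop}

\begin{proof}
Suppose that there is such a tableau, and let $s\ge1$ bound the sizes of the terms
in it. Let $u_0=2$, and let $u_{i+1}$ be the least $v\ge64^{su_i}$ such that
$\forall y{\le}u_i\,\exists z{\le}v\,\theta(y,z)$. By $\Sigma^0_1$ collection and
primitive recursion, this increasing sequence exists, and so does its range~$S$.
Every nonempty finite subset of $S$ is sparse.

A \emph{state} is a pair $(X,e)$, where $X\subseteq S$ is finite and nonempty, and
$e$ is an assignment giving all number variables values at most $\min X$. The
state \emph{fulfils} a formula $\phi$ if at least one of the following holds. Here
$\eta$ is bounded, and free variables are evaluated by~$e$.
\begin{enumerate}[(a)]
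\item $\phi$ is bounded and true.
\item $\phi$ is $\exists z\,\eta(z)$, and $\eta(z)$ is true for some
  $z\le\min X$.
\item $\phi$ is $\forall y\,\exists z\,\eta(y,z)$, and
  $\forall y{\le}u\,\exists z{\le}v\,\eta(y,z)$ is true for all $u<v$ in~$X$.
\item $\phi$ arises from an axiom of $T$ by instantiating with terms an initial
  segment, possibly empty, of the quantifiers of the universal closure.
\end{enumerate}
It fulfils a node if it fulfils every formula in that node. Fulfilment of $\phi$
is preserved when $X$ is replaced by a nonempty subset, and it depends on $e$ only
through the free variables of~$\phi$.

All substitution instances of the formulas in (A0) are true under all assignments.
For bounded induction, this follows from induction for $\Sat_A$. Hence a fulfilled
atomic or negated atomic formula is true, and no state fulfils a leaf.

\medskip\noindent
\emph{Claim.} Let $n\ge1$. If $(X,e)$ fulfils a node $\Gamma$ and $X$ is
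$\omega^{13n}$-large, then some child of $\Gamma$ is fulfilled by a state
$(Y,e')$ with $Y$ $\omega^n$-large.

\medskip
We will take $Y\subseteq X$ and change $e$ at most at the new variable. So only
the formulas added to $\Gamma$ need attention. Let $X'=X\setminus\{\min X\}$. This
set is $\omega^{12n}$-large. Under~$e$, every number term in the tableau has value
at most $(\min X)^s$, which is less than $\min X'$. Take $Y=X'$ unless stated
otherwise. We distinguish cases by a clause that the principal formula $\phi$
satisfies.

\medskip\noindent\emph{Clause} (a).
If $\phi$ is a disjunction, go to a child with a true disjunct. If it is a
conjunction or is universal, the added formulas are bounded and true. If it is
$\exists k\,(k<t\wedge\psi)$, give the new variable a witness as its value. The
witness is less than the value of~$t$, hence less than $\min X'$.

\medskip\noindent\emph{Clause} (b).
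Give the new variable a witness $z\le\min X$ as its value.

\medskip\noindent\emph{Clause} (c).
The added formula is $\exists z\,\eta(t,z)$. Put $u=\min X'$ and
$Y=X'\setminus\{u\}$. The value of $t$ is less than~$u$, so there is a witness
$z\le\min Y$, and (b) holds.

\medskip\noindent\emph{Clause} (d).
If a quantifier of the closure remains, the added formula again satisfies~(d). If
none remains and $\phi$ comes from (A0), then $\phi$ satisfies~(a), a case already
handled. Otherwise $\phi$ is a substitution instance of (A1), (A2) or (A3), and
the added formula has the form $\forall y\,\exists z\,\eta$. We choose $Y$ and the
value of the new variable, which we still call $W$, $b$ or~$H$, so that (c) holds.
For (A1) and (A2), let $\ell_k$ be the least $\ell\le\max X'$ such that
$\psi(k,\ell)$ is true, if there is one.
\begin{itemize}
\item For (A1), let $W$ be the set of $k\le\max X'$ such that $\ell_k$ exists and
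  $\chi(k,\ell_k)$ is true. Then $\eta$ is true for all $y\le\max X'$.
\item For (A2), write $a$ for the value of the term substituted for~$a$. The set
  $X'$ has $\min X'>a$ successive $\omega^n$-large subsets. Let $Y$ be one of them
  such that $[\min Y,\max Y]$ contains no $\ell_k$ with $k<a$, and put
  $b=\min Y$. If $k<a$, $y\le\max Y$ and $\psi(k,y)$ is true, then
  $\ell_k\le\max Y$, and hence $\ell_k<b$. So $\eta$ is true for all
  $y\le\max Y$.
\item For (A3), colour each pair $i<j$ from $X'$ according to whether
  $\tuple{i,j}$ lies in the value of the term substituted for~$F$.
  Theorem~\ref{thm:bound} gives a homogeneous $\omega^n$-large $Y\subseteq X'$.
  Put $H=Y$. If $u<v$ are in~$Y$ and $y\le u$, then $z=v$ is a witness.
\end{itemize}
This proves the Claim.

\medskip
By $J(13^h)$, there is an $\omega^{13^h}$-large $X\subseteq S$. Together with the
assignment whose values are all $0$ or~$\emptyset$, it fulfils the root: $\sigma$
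by (c) and the choice of~$S$, and the axioms by~(d). By the Claim and induction on
$i\le h$, some node of depth~$i$ is fulfilled by a state whose set is
$\omega^{13^{h-i}}$-large. The induction formula is $\Sigma^0_1$, because states
are coded by numbers and fulfilment is primitive recursive in~$A$. But a node of
depth~$h$ is a leaf, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q$ be as in Fact~\ref{fact:cut}. Let $R(\theta,\rho,m)$ be the
polynomial-time relation saying that $\theta$ is a bounded formula with no free
variables other than $y,z$, that $\rho$ is a refutation of
$T+\forall y\,\exists z\,\theta$, and that $m\ge q(|\rho|)+4$. Then $\RCA_0$
proves
\begin{equation}\label{eq:reflection}
\forall A\,\forall\theta,\rho,m\,\bigl(R(\theta,\rho,m)\wedge J(2_m)
   \to\neg\forall y\,\exists z\,\Sat_A(\theta,[y,z])\bigr).
\end{equation}
Indeed, put $h=2_{m-2}$. Fact~\ref{fact:cut} gives a closed tableau of height at
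most~$h$. Since $h\ge4$, we have $13^h\le2^{4h}\le2^{2^h}=2_m$. So $J(13^h)$
holds, and Proposition~\ref{prop:sound} applies. Fix one $\RCA_0$-proof of the
sentence~\eqref{eq:reflection}.

Now let $\pi$ be a proof in $\WKL_0+\RT^2_2$ of the sentence
\[
\gamma\ \equiv\ \forall X_1,\dots,X_r\,\forall x_1,\dots,x_t\,
   \exists\bar y\,\forall\bar z\,\delta(\bar X,\bar x,\bar y,\bar z),
\]
with $\delta$ bounded. We first code the parameters into one set. Write $k\in A_i$
for $\tuple{i,k}\in A$, and let $\theta(y,z)$ be the bounded formula
\[
\exists\bar x{<}z\,\Bigl(\bigwedge_{i=1}^t x_i=\min A_{r+i}\ \wedge\
 \forall\bar y{<}y\,\exists\bar z{<}z\,
   \neg\delta(A_1,\dots,A_r,\bar x,\bar y,\bar z)\Bigr).
\]
Using bounded comprehension to pass between $A$ and its columns, and
$\Sigma^0_1$ collection to bound~$\bar z$, we obtain in polynomial time an
$\RCA_0$-proof of
\begin{equation}\label{eq:normal}
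\gamma\leftrightarrow\forall A\,\neg\forall y\,\exists z\,\theta(y,z).
\end{equation}
From $\pi$, \eqref{eq:normal} and Lemma~\ref{lem:T}, we compute in polynomial
time a refutation $\rho$ of $T+\forall y\,\exists z\,\theta$, with $A$ read as a
constant. Put $m=q(|\rho|)+4$, which is polynomially bounded in~$|\pi|$. The
algorithm outputs $\RCA_0$-proofs of the following:
\begin{enumerate}[(i)]
\item the sentences \eqref{eq:reflection} and \eqref{eq:normal};
\item $R(\ulcorner\theta\urcorner,\ulcorner\rho\urcorner,m)$, by
  Fact~\ref{fact:poly};
\item $J(2_m)$, by Lemmas~\ref{lem:J} and~\ref{lem:short};
\item $\forall A\,\forall y\,\forall z\,\bigl(\theta(y,z)\leftrightarrow
  \Sat_A(\ulcorner\theta\urcorner,[y,z])\bigr)$, by Fact~\ref{fact:sat}.
\end{enumerate}
Each is found in polynomial time. The sentence $\gamma$ follows from them by an
instance of a fixed logical derivation, which the algorithm appends.
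\end{proof}

\begin{remark}
A forcing condition in~\cite{KWY} must allow shrinking to go on indefinitely, so
its exponent has to lie above a proper cut. Our set is shrunk only $h$ times, and
$h$ is known before the set is chosen. It therefore does not matter whether $J$ is
a proper cut, and no case distinction on $\ind\Sigma^0_2$ arises.
\end{remark}

\end{document}
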